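\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\QK}{Q_{\rm KS}}
\newcommand{\QL}{Q_{\rm L}}
\newcommand{\QB}{Q_{\rm B}}
\newcommand{\FL}{F_{\rm L}}
\newcommand{\les}{\lesssim}
\newcommand{\lap}{\lessapprox}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\texttt{#1}\ }

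\title[Flexibility for Landau and Boltzmann equations]{The exact flexibility threshold for the isotropic Landau equation, and non-Maxwellian renormalized steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gismondi, Golding and Novack showed that the stationary Krieger--Strain equation is flexible in $L^p$ for $p<6/5$ and rigid in $L^{6/5}$. We determine the threshold in a general class of function spaces invariant under rigid motions. Such a space contains a nontrivial solution if and only if it contains a compactly supported density of infinite Coulomb energy. In particular, $L^{6/5,r}$ is flexible exactly when $r>2$.

We then extend flexibility to the physical collision operators and to renormalized solutions. The Landau--Coulomb equation has non-Maxwellian steady renormalized solutions, with no defect measure, in the endpoint space $L^{6/5,\infty}$. The cutoff Boltzmann equation with kernel $|v-v_*|^\gamma$, $-3<\gamma<-2$, has non-Maxwellian steady states of finite mass, energy and entropy whose gain and loss terms agree almost everywhere. For both equations, each datum in a dense class has infinitely many renormalized solutions on a short time interval. This proves, for these kernels, a conjecture of the same authors. No entropy dissipation inequality is imposed on the solutions.
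\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Collision Operators}
For $z\in\R^3\setminus\{0\}$ let $\Gamma(z)=(4\pi|z|)^{-1}$, and let $\Pi(z)$ be the orthogonal projection onto $z^\perp$. The potential, diffusion matrix and Coulomb energy of a density $f\ge0$ are
\[
a[f]=\Gamma*f,\qquad A[f]=\tfrac12(\Gamma\Pi)*f,\qquad \cE(f)=\int_{\R^3}f\,a[f]=\|\nabla a[f]\|_{L^2}^2 .
\]
The Landau--Coulomb operator and its isotropic model, due to Krieger and Strain \cite{KS}, are
\[
\QL(f)=A[f]:D^2f+f^2,\qquad \QK(f)=a[f]\Delta f+f^2 .
\]
We also consider the cutoff Boltzmann operator $\QB(f)=Q^+(f,f)-f\nu[f]$ for a very soft potential. We fix $\gamma\in(-3,-2)$ throughout and set
\[
\nu[f]=|\cdot|^\gamma*f,\qquad Q^+(g,h)(v)=\frac1{4\pi}\int_{\R^3}\int_{S^2}|v-v_*|^\gamma g(v')h(v_*')\,d\omega\,dv_* ,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\omega$.

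\subsection*{Background and Motivating Questions}
Smooth, rapidly decaying solutions of the homogeneous Landau and Krieger--Strain equations do not blow up \cite{GS,BJ}. In that class the steady states are Maxwellians for $\QL$ and $\QB$, and vanish for $\QK$. Gismondi, Golding and Novack \cite[Theorems 1.4 and 1.5]{GGN} discovered that the last statement fails at low integrability. For each $p<6/5$ they constructed a nontrivial solution of $\QK(f)=0$ in $L^1\cap L^p$, and they proved that there is none in $L^{6/5}$.

Two questions arise. First, what separates rigidity from flexibility once one leaves the Lebesgue scale? Second, does flexibility depend on the model and on the notion of solution designed for it? It is conjectured in \cite[Section 1.2]{GGN} that it does not. The conjecture has two parts, each concerning both the Landau and the Boltzmann equation:
\begin{enumerate}[(a)]
\item some steady renormalized solutions of finite mass, energy and entropy are not Maxwellian;
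\item for a dense set of data, the inhomogeneous Cauchy problem has more than one renormalized solution.
\end{enumerate}

\subsection*{Notions of Solution}
The first definition is taken from \cite{GGN}. We write $\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$.

\begin{definition}
A nonnegative $f\in L^1(\R^3)$ is a \textnormal{mollifier-confluent solution} if $\QK(f*\rho_\eps)\to0$ in distributions as $\eps\to0$, for every nonnegative Schwartz function $\rho$ of integral one.
\end{definition}

Steady and evolving solutions of the other two equations will be treated together. In the \emph{steady case}, $Y$ is a point and $\cT=0$. In the \emph{Cauchy case}, $y=(t,x)\in Y=[0,T]\times\T^3$ and $\cT=\partial_t+v\cdot\nabla_x$; test functions and local integrability then refer to $0<t<T$. Unlabeled derivatives act on $v$. A \emph{renormalization} is a function $\beta\in C^2([0,\infty))$ such that $(1+s)\beta'(s)$ and $(1+s)^2\beta''(s)$ are bounded. Examples are $\log(1+s)$ and $s/(1+\delta s)$. The following formulations go back to DiPerna and Lions \cite{DPL} for Boltzmann, and to Lions \cite{L} and Villani \cite{V} for Landau. We do not allow a defect measure.

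\begin{definition}\label{def:ren}
Let $0\le f\in C(Y;L^1(\R^3))$ satisfy $\sup_y\int f(1+|v|^2+|\log f|)\,dv<\infty$.
\begin{enumerate}[(i)]
\item $f$ is a \textnormal{renormalized solution of the Landau equation} if $\nabla\log(1+f)\in L^2_{\rm loc}$ and, for every renormalization,
\begin{equation}\label{eq:renL}
\cT\beta(f)=\partial_{ij}\big(A_{ij}[f]\beta(f)\big)-2\nabla\cdot\big(\beta(f)\nabla a[f]\big)+f\big(f\beta'(f)-\beta(f)\big)-\beta''(f)A[f]\nabla f\cdot\nabla f
\end{equation}
in distributions, all products being locally integrable. Here $\nabla f$ stands for $(1+f)\nabla\log(1+f)$.
\item $f$ is a \textnormal{renormalized solution of the Boltzmann equation} if $Q^+(f,f)/(1+f)$ and $\nu[f]$ are locally integrable and $\cT\beta(f)=\beta'(f)\QB(f)$ in distributions for every renormalization.
\end{enumerate}
\end{definition}

\subsection{Main results and commentary}
For densities of finite mass, rigidity needs only a local hypothesis.

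\begin{theorem}[\textbf{Rigidity}]\label{thm:rigid}
If $f$ is a mollifier-confluent solution and $\cE(f\mathbf 1_B)<\infty$ for every ball $B$, then $f=0$.
\end{theorem}

This is the only obstruction that a function space can present. Call a Banach space $X\supset C_c^\infty(\R^3)$ \emph{invariant} if it embeds continuously in $L^1_{\rm loc}$, rigid motions act on it isometrically, it is stable under multiplication by $C_c^\infty$ functions, and convolution with any $C^\infty_c$ probability density has norm at most one on it. The usual Lorentz, Orlicz, Sobolev and Morrey spaces are invariant.

\begin{theorem}[\textbf{Flexibility}]\label{thm:flex}
Let $X_1,X_2,\dots$ be invariant spaces and let $X=\bigcap_nX_n$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ contains a nonzero mollifier-confluent solution.
\item $X$ contains a compactly supported $\Phi\ge0$ with $\cE(\Phi)=\infty$.
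\item For every $0\le f_0\in C_c^\infty$, every continuous weight $\omega\ge1$ and every $N\ge1$, there is a mollifier-confluent solution $f\in X$ with $f\ge f_0$ and
\[
\|\omega(f-f_0)\|_{L^1}+\sum_{n\le N}\|f-f_0\|_{X_n}\le 1/N .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[\textbf{Endpoint spaces}]\label{cor}
The Lorentz space $L^{6/5,r}$ contains a nonzero mollifier-confluent solution if and only if $r>2$. There is a single nonzero solution which lies in $L^{6/5,r}$ for all $r>2$, in $W^{s,1}$ for all $0<s<1/2$, and in $L^1(\omega\,dv)$ for a prescribed continuous weight $\omega$. There are also nonzero solutions with $\sup_{x,s}s^{-1}\int_{B_s(x)}f<\infty$.
\end{corollary}

The choice $\omega=\exp\exp|v|$ recovers \cite[Theorem 1.5]{GGN}, now for all $p<6/5$ at once. The Morrey condition in the last assertion has the scaling of $L^{3/2}$.

We turn to the physical operators. Let
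\[
\FL(v)=|v|^{-5/2}e^{-\sqrt{|v|}} .
\]

\begin{theorem}[\textbf{Renormalized steady states}]\label{thm:steady}
\leavevmode
\begin{enumerate}[(i)]
\item For every $\eps>0$ the Landau equation has a steady renormalized solution $f\ge\FL/2$ with $\|e^{|v|}(f-\FL)\|_{L^2}<\eps$. It belongs to $L^{6/5,\infty}$, has finite entropy and finite moments of all orders, and is not a Maxwellian.
\item For some $p=p(\gamma)>1$ the Boltzmann equation has a nonzero steady renormalized solution $f\in L^p\cap L^1(\jv^3dv)$ which is not a Maxwellian. In particular $Q^+(f,f)=f\nu[f]<\infty$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Non-uniqueness for dense data}]\label{thm:cauchy}
Let $1<p<6/5$ for the Landau equation, and $p=p(\gamma)$ for the Boltzmann equation. There is a set of data, dense in the nonnegative cone of $L^p\cap L^1(\jv^2dx\,dv)$ on $\T^3\times\R^3$, with the following property. For each datum there are $T>0$ and infinitely many renormalized solutions $f\in C(Y;L^p(\R^3))$ which take this initial value and satisfy the local conservation laws of mass, momentum and energy.
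\end{theorem}

Theorems \ref{thm:steady} and \ref{thm:cauchy} give (a) and (b) for $\QL$ and $\QB$. We point out their limits.

Some definitions of renormalized solution also require the entropy inequality with its dissipation term. That requirement forces a steady state to be Maxwellian, so (a) has to be read without it. We use the same notion in (b), and we claim no entropy inequality in Theorem \ref{thm:cauchy}. That theorem is local in time. We do not treat Boltzmann kernels with $\gamma\ge-2$ or without cutoff, and $p(\gamma)$ is not optimized. Finally, we do not know whether all steady renormalized solutions of the Landau equation in $L^{6/5}$ are Maxwellian. Remark \ref{rem:radial} shows only that the radial profiles on which our construction rests cannot reach that space.

\subsection{Outline of the proofs}
Theorem \ref{thm:flex} uses the cancellation found in \cite{GGN}: a concentrated perturbation acts on $\QK$ like the Laplacian of a nonnegative function, and this function can cancel the error once a large constant has been added to it. We run the mechanism in physical space, where the only relevant feature of a building block is its Coulomb energy. Theorem \ref{thm:rigid} comes from the test function $|v-x|$, which is convex and has a nonpositive bi-Laplacian.

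The renormalized solutions arise differently. Conservation of mass forbids a smooth decaying density to satisfy $Q(f)<0$ everywhere. A singular density can satisfy it away from its singularity, which absorbs mass and energy. The profile $\FL$ is an example. Such a strict supersolution is a steady state fed by the source $\sigma=-Q(f)>0$. The renormalized equation does not see the sink, and it sees the source only through $\sigma/(1+f)$. We therefore move the source into regions where $f$ is very large, keeping it positive.

For Landau this is done with a periodic corrector and a category argument. For Boltzmann we collect part of the density into narrow, almost Maxwellian clusters with random centers. That step increases the entropy, so it has to be carried out with polynomial bounds.

\subsection{Further literature}
That renormalization can hide a singularity is illustrated in \cite[Appendix A]{GGN}. The related fact that sources on sets of zero capacity escape the truncated equation is familiar from elliptic problems with measure data \cite{DMOP}. The power $|v|^{-5/2}$ is the Kolmogorov--Zakharov spectrum of constant energy flux for Coulomb collisions. Such spectra, which have infinite mass, are well known as formal steady states in physics \cite{KKMN,POAN}. Passing from strict relaxed solutions to exact ones by Baire's theorem is standard in convex integration; see \cite{DLS}.

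L\"u \cite{Lu} obtained non-uniqueness for Landau-type equations with an added rough drift. Two recent preprints \cite{OA1,OA2} each construct one datum with two global renormalized solutions of the hard-sphere Boltzmann equation. Those are entropy solutions, so these results and Theorem \ref{thm:cauchy} do not contain each other.

\section{Toolkit and strict supersolutions}

\subsection{Notation}
Fix a radial $\chi\in C_c^\infty(B_2;[0,1])$ equal to one on $B_1$. Let $M$ be the standard Gaussian density, and put
\[
G=\jv^{-8},\qquad F_\alpha=|v|^{-\alpha}\jv^{\alpha-8}\quad(5/2<\alpha<3).
\]
For $Q=\QL$ or $\QB$, we write $Q(g,h)$ for the associated symmetric bilinear form. The \emph{source} of $f$ is
\[
\sigma[f]=\cT f-Q(f),\qquad\text{evaluated pointwise for }v\ne0 .
\]
A function is \emph{balanced} if its velocity moments of order at most three vanish. Fix $\zeta_\iota\in C_c^\infty(\{1<|v|<2\})$ dual to the monomials $v^\iota$, $|\iota|\le3$, and let $\mathbb Mw=\sum_\iota(\int wv^\iota dv)\zeta_\iota$. Then $w-\mathbb Mw$ is balanced.

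\subsection{The Landau operator}
For a radial function $F(r)$ put
\[
m_j=\int_0^rs^jF\,ds,\qquad n=\int_r^\infty sF\,ds .
\]
Then $a[F]=m_2/r+n$, and the radial eigenvalue of $A[F]$ is $\mathsf A=\frac13(m_4/r^3+n)$. Since $\operatorname{tr}A=a$,
\begin{equation}\label{eq:radial}
\QL(F)=\mathsf AF''+(a-\mathsf A)\frac{F'}r+F^2=\frac{(r^2J)'}{r^2},\qquad J=\mathsf AF'+\frac{m_2F}{r^2}.
\end{equation}
In particular, for $2<\alpha<3$,
\begin{equation}\label{eq:power}
\QL(r^{-\alpha})=-\frac{2(2\alpha-3)(2\alpha-5)}{(\alpha-2)(3-\alpha)(5-\alpha)}\,r^{-2\alpha}.
\end{equation}

\begin{lemma}[\textbf{An explicit supersolution}]\label{lem:FL}
For $r=|v|>0$ we have $\QL(\FL)\le-r^{-5/2}(1-e^{-\sqrt r})\FL$.
\end{lemma}

\begin{proof}
Let $s=\sqrt r$. Then $r\FL'/\FL=-(5+s)/2$ and $r^2\FL''/\FL=(35+11s+s^2)/4$. Substitution in \eqref{eq:radial} gives
\[
\frac{r^3e^s\QL(\FL)}{\FL}=\frac{45+13s+s^2}6I_1+\frac{15+7s+s^2}6I_2-(5+s)(e^s-1)+s,
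\]
where
\[
I_1=\frac{e^s}{s^4}\int_0^su^4e^{-u}du=\sum_{k\ge1}\frac{24s^k}{(k+4)!},\qquad I_2=s^2e^s\int_s^\infty\frac{e^{-u}}{u^2}du\le\frac s{1+s}.
\]
The last bound holds because $-\big(\frac{e^{-u}}{u(1+u)}\big)'\ge u^{-2}e^{-u}$.

In the first term, the coefficient of $s$ is $\frac32$. For $k\ge2$ the coefficient of $s^k$ is at most $\frac4{k!}(\frac{45}{360}+\frac{13}{60}+\frac1{12})\le\frac2{k!}$. The second term is at most $\frac52s+\frac16s^2$. The remaining terms equal $-4s-\sum_{k\ge2}(5+k)s^k/k!$. The linear parts cancel, and the total is at most $-\sum_{k\ge2}ks^k/k!=-s(e^s-1)$.
\end{proof}

\subsection{The Boltzmann operator}
The measure $Q^+(\delta_u,\delta_{u'})$ is $|u-u'|^\gamma$ times the uniform probability on the sphere with diameter $[u,u']$. It therefore equals $\pi^{-1}|u-u'|^{\gamma-1}\delta\big((v-u)\cdot(v-u')\big)$. Hence $Q^+$ is symmetric and has the Carleman representation
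\begin{equation}\label{eq:carleman}
Q^+(g,h)(v)=\frac1\pi\int_{\R^3}\frac{g(v+p)}{|p|}\int_{p^\perp}h(v+q)\,(|p|^2+|q|^2)^{\frac{\gamma-1}2}dq\,dp .
\end{equation}
Integrating in $q$ gives
\begin{equation}\label{eq:gain}
|Q^+(g,h)|\le2\|h\|_{L^\infty}\,\nu[|g|].
\end{equation}
The incoming velocities $u=v+p$ and $u'=v+q$ satisfy $|u|^2+|u'|^2\ge|v|^2$, so one of them has modulus at least $|v|/\sqrt2$. Consequently, uniformly in $\alpha$,
\begin{equation}\label{eq:gain2}
Q^+(h,h)\les H\nu[h]\qquad\text{if }0\le h\le H\in\{G,F_\alpha\}.
\end{equation}

\begin{lemma}[\textbf{A supersolution and a cluster profile}]\label{lem:FB}
\leavevmode
\begin{enumerate}[(i)]
\item There is $\alpha\in(4+\gamma/2,3)$ such that $\QB(F_\alpha)\le-cF_\alpha\nu[F_\alpha]$ for $v\ne0$, with $c>0$.
\item For small $\eps>0$ we have $|\QB(M+\eps G)|\les\eps G$ and $\QB(M+\eps G)\les\eps M$.
\end{enumerate}
\end{lemma}

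\begin{proof}
Let $\alpha_0=4+\gamma/2$. Take either $H=F_\alpha$ with $\alpha\ge\alpha_0$, or $H=G$ and $|v|\ge2$. In both cases $-rH'/H\in[\alpha_0,8]$ for $r\ge|v|/2$. Let $|u|\le\delta|v|$, and let $u'$ lie on the plane through $v$ orthogonal to $u-v$. With $s=|u'-u|/|v-u|\ge1$ we have $|u'|\ge(1-2\delta)s|v|$, and so $H(u')\le(1-2\delta)^{-8}s^{-\alpha_0}H(v)$. By \eqref{eq:carleman},
\begin{equation}\label{eq:cold}
2Q^+(\delta_u,H)(v)\le\frac{4(1-2\delta)^{-8}}{\alpha_0-\gamma-1}|v-u|^\gamma H(v)\le(1-c)|v-u|^\gamma H(v)
\end{equation}
for small $\delta,c>0$ depending only on $\gamma$. Here we used $\alpha_0-\gamma-1>4$, which is equivalent to $\gamma<-2$.

For (i), fix $v$ and split $F=F_\alpha$ as $F_{\rm in}+F_{\rm out}$ at radius $\delta|v|$. Then $Q^+(F_{\rm in},F_{\rm in})(v)=0$. By \eqref{eq:gain2} and \eqref{eq:cold},
\[
\QB(F)\le F\big(-c\,\nu[F_{\rm in}]+C\nu[F_{\rm out}]\big)\qquad\text{at }v.
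\]
We have $F(u)\les F(v)(|u|/|v|)^{-\alpha_0}$ for $|u|\ge\delta|v|$, and $F(u)\ge F(v)(|u|/|v|)^{-\alpha}$ for $|u|\le|v|$. Thus, uniformly in $\alpha$,
\[
\nu[F_{\rm out}](v)\les|v|^{3+\gamma}F(v)\les(3-\alpha)\,\nu[F_{\rm in}](v).
\]
It suffices to take $\alpha$ close to $3$.

For (ii), write $\QB(M+\eps G)=2\eps\QB(M,G)+\eps^2\QB(G)$. By \eqref{eq:gain2} and $M\les G$, both $|\QB(M,G)|$ and $|\QB(G)|$ are $O(\jv^\gamma G)$. Split $M$ at radius $\delta|v|$. Applying \eqref{eq:cold} to the inner part and \eqref{eq:gain} to the outer part gives $\QB(M,G)\le-c'\jv^\gamma G$ for large $|v|$. Hence $\QB(M+\eps G)\le0$ outside a fixed ball when $\eps$ is small, and both claims follow.
\end{proof}

\subsection{Supersolutions of the Cauchy problem}
From now on $F=F_\alpha$. For Boltzmann, $\alpha$ is given by Lemma \ref{lem:FB}. For Landau, $\alpha\in(5/2,3)$ is arbitrary.

\begin{lemma}[\textbf{Many supersolutions with one datum}]\label{lem:cauchy}
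Let $0\le g\in C_c^\infty(\T^3\times\R^3)$ and $\eps>0$. There are $T\in(0,1]$ and a nonzero $h\in\R G+C_c^\infty(\R^3)$, orthogonal to $1,v,|v|^2$, such that for all $\lambda\in[1,2]$
\[
\bar f_\lambda=g(x-tv,v)+\eps F(v)+\lambda t\,h(v)
\]
satisfies $\bar f_\lambda\ge\eps F/2$ and $\sigma[\bar f_\lambda]\gtrsim|v|^{-5}\jv^{-3}$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Near the origin $Q(F)\le-c|v|^{-k}$ with $k>5$. Indeed, $k=2\alpha$ for Landau by \eqref{eq:power}, and $k=2\alpha-\gamma-3$ for Boltzmann by Lemma \ref{lem:FB}. Away from the origin $|Q(F)|\les G$. Put $\Theta=|v|^{-k}\jv^{k-8}$. If $b$, $b'$ and their first two derivatives are $O(G)$, then
\begin{equation}\label{eq:lower}
|Q(F,b)|+|Q(b,b')|\les|v|^{-5}\jv^{-3}\le\Theta .
\end{equation}
For Landau this is immediate. For Boltzmann use \eqref{eq:gain} when $|v|\le1$ and \eqref{eq:gain2} when $|v|\ge1$. It follows that
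\[
-Q\big(g(x-tv,v)+\eps F\big)\ge3c_0\Theta-C_0G\qquad(0\le t\le1)
\]
for some $c_0,C_0>0$. Choose radial $h_0,h_2\in C_c^\infty(\{1<|v|<2\})$ with $\int h_i|v|^j=\delta_{ij}\int G|v|^j$ for $i,j\in\{0,2\}$, and set
\[
h=C_0\big(G-\delta^{-3}h_0(v/\delta)-\delta^{-5}h_2(v/\delta)\big).
\]
This function is orthogonal to $1,v,|v|^2$. Since $k>5$, we can fix $\delta$ so small that $|h-C_0G|\le c_0\Theta/2$. Now $\cT\bar f_\lambda=\lambda h$, and \eqref{eq:lower} gives $\sigma[\bar f_\lambda]\ge(2c_0-Ct)\Theta$. Take $T$ small.
\end{proof}

By a \emph{reference state} $\bar f$ we mean one of the functions $\bar f_\lambda$ in the Cauchy case. In the steady case we mean $\FL$ for Landau and $F$ for Boltzmann. The next two propositions are proved in Section \ref{sec:L} and in Sections \ref{sec:B}--\ref{sec:step}, respectively.

\begin{proposition}[\textbf{Approximation, Landau}]\label{prop:L}
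For every reference state $\bar f$ and $\delta>0$ there is a renormalized solution $f\ge\bar f/2$ such that $f-\bar f$ is balanced, vanishes at $t=0$, and satisfies $\|e^{|v|}(f-\bar f)\|_{C(Y;L^2)}<\delta$.
\end{proposition}

\begin{proposition}[\textbf{Approximation, Boltzmann}]\label{prop:B}
There is $p=p(\gamma)\in(1,3/\alpha)$ with the following property. For every reference state $\bar f$ and $\delta>0$ there is a renormalized solution $f\in C(Y;L^p\cap L^1(\jv^3dv))$ such that $f-\bar f$ is balanced, vanishes at $t=0$, and satisfies $\sup_y|\int(f-\bar f)\phi\,dv|\le\delta\|\phi\|_{C^1}$ for all $\phi\in C_c^1(\R^3)$.
\end{proposition}

Here and below, conditions involving $t$ are void in the steady case.

\begin{proof}[Proof of Theorems \ref{thm:steady} and \ref{thm:cauchy}]
Theorem \ref{thm:steady}(i) follows from Proposition \ref{prop:L}, since $\FL$ is unbounded and belongs to $L^{6/5,\infty}$. For (ii), only one Maxwellian has the mass, momentum and energy of $F$. It differs from $F$, and hence from $f$ when $\delta$ is small.

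For Theorem \ref{thm:cauchy} take the data $g+\eps F$, with $\alpha<3/p$ in the Landau case. They are dense. Each $\bar f_\lambda$ obeys the local conservation laws, because $\cT\bar f_\lambda=\lambda h$. These laws involve only moments of order at most three, so balanced perturbations preserve them. The functions $\bar f_\lambda$ are distinct, and each is a distributional limit of such solutions with datum $g+\eps F$. There must therefore be infinitely many solutions.
\end{proof}

\section{Flexibility for the Krieger--Strain equation}

\subsection{The mollified weak form}
For a density $g$ with all derivatives in $L^1$, integration by parts gives $\langle\QK(g),\varphi\rangle=\iint g(v)g(v_*)K(v,v_*)$, where, with $z=v-v_*$,
\[
K=\tfrac12\Gamma(z)\big(\Delta\varphi(v)+\Delta\varphi(v_*)\big)+\nabla\Gamma(z)\cdot\big(\nabla\varphi(v)-\nabla\varphi(v_*)\big)=(\Gamma\Pi)(z):D^2\varphi(v)+O(\|\varphi\|_{C^3}).
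\]
Fix a mollifier $\rho$ and let $\rho_0=\delta_0$. Replacing $g$ by $g*\rho_\eps$ amounts to replacing $K$ by
\[
K_\eps(v,v_*)=\iint K(v+u,v_*+u')\rho_\eps(u)\rho_\eps(u')\,du\,du'.
\]
Let $P_\eps$ be the same average of $\Gamma\Pi$. We have $\Gamma*\rho_\eps(z)\le C_\rho(|z|+\eps)^{-1}$, likewise with $\rho*\rho(-\cdot)$ in place of $\rho$, and $\int|u|\rho_\eps\le C_\rho\eps$. Since $H^5\subset C^3$, we get for all $\eps\ge0$
\begin{equation}\label{eq:kernel}
|K_\eps(v,v_*)-P_\eps(z):D^2\varphi(v)|\le C_\rho\|\varphi\|_{H^5},\qquad|P_\eps(z)|\le C_\rho(|z|+\eps)^{-1}.
\end{equation}

\subsection{Building blocks and the iterative step}
Assume (ii) of Theorem \ref{thm:flex}, and write $\|g\|_N=\|\omega g\|_{L^1}+\sum_{n\le N}\|g\|_{X_n}$.

\begin{lemma}[\textbf{Building blocks}]\label{lem:block}
For all $\ell>0$ and $N$ there are functions $0\le U\in C_c^\infty(B_{\ell/4})$, with $\|U\|_N$ arbitrarily small, such that $\cE(U)=3/2$ and $\iint U(v)U(v_*)(\Gamma\Pi)(v-v_*)=\mathrm{Id}$.
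\end{lemma}

\begin{proof}
Decompose $\Phi$ by a finite partition of unity. As $\cE^{1/2}$ is subadditive, one piece has infinite energy. After a translation we may assume that it is supported in $B_{\ell/8}$. Its mollifications are bounded in $\|\cdot\|_N$, and their energies tend to infinity by Fatou's lemma. Sum such a mollification over the symmetry group of the cube, which can only increase the energy, and normalize the sum to have energy $3/2$. The matrix in the statement commutes with this group and has trace $2\cE(U)=3$.
\end{proof}

\begin{lemma}[\textbf{One step, uniformly in the mollification}]\label{lem:KSstep}
Let $0\le f\in C_c^\infty$, $N\ge1$ and $\delta>0$. There is $0\le g\in C_c^\infty$ with $\|g\|_N\le\delta$ and $\|\QK(f+g)\|_{H^{-5}}\le\delta$ such that, for every $\rho$ and $\eps>0$,
\[
\|\QK((f+g)*\rho_\eps)-\QK(f*\rho_\eps)\|_{H^{-5}}\le C_\rho\big(\|\QK(f)\|_{H^{-5}}+\delta\big).
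\]
\end{lemma}

\begin{proof}
Let $E=\Gamma*\QK(f)$. Then $\Delta E=-\QK(f)$ and $\|D^2E\|_{H^{-5}}=\|\QK(f)\|_{H^{-5}}$. The function $b=\chi(\cdot/R)(E+\|E\|_{L^\infty})$ is nonnegative. As $R\to\infty$ we have $D^2b\to D^2E$ in $L^2$, because $|\nabla^jE|\les\jv^{-1-j}$ and $\|D^2[\chi(\cdot/R)]\|_{L^2}\les R^{-1/2}$. With $U$ from Lemma \ref{lem:block}, set
\[
g=\sum_{x\in\ell\Z^3}\big(\ell^3b(x)\big)^{1/2}U(\cdot-x),\qquad S_\eps=\iint U(v)U(v_*)P_\eps(v-v_*).
\]
Then $S_0=\mathrm{Id}$ and $|S_\eps|\le C_\rho$.

Let $\|\varphi\|_{H^5}\le1$, and expand the weak form of $\QK((f+g)*\rho_\eps)$ using \eqref{eq:kernel}. The interaction of $f$ with $g$ is at most $C_\rho(\|a[f]\|_{L^\infty}+\|f\|_{L^1})\|g\|_{L^1}$. The remainder in \eqref{eq:kernel} and the interactions between different translates of $U$ contribute at most $C_\rho\ell^{-1}\|g\|_{L^1}^2$. The self-interactions give $\sum_x\ell^3b(x)S_\eps:D^2\varphi(x)$ up to an error $C_\rho C_b\ell$. With an error of the same size, this Riemann sum equals $\int b\,S_\eps:D^2\varphi$. Therefore, for $\eps\ge0$,
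\begin{multline*}
\|\QK((f+g)*\rho_\eps)-\QK(f*\rho_\eps)-S_\eps:D^2E\|_{H^{-5}}\\
\le C_\rho\big(\|D^2(b-E)\|_{L^2}+C_b\ell+C_f\|g\|_{L^1}+\ell^{-1}\|g\|_{L^1}^2\big).
\end{multline*}
The bracket does not depend on $\rho$ or $\eps$. We make it and $\|g\|_N$ small by choosing first $R$, then $\ell$, then $U$. For $\eps=0$ the left side is $\|\QK(f+g)\|_{H^{-5}}$. Both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flex} and Corollary \ref{cor}}
Clearly (iii) implies (i). If (i) holds, Theorem \ref{thm:rigid} shows that a cutoff of the solution has infinite energy, which is (ii).

Assume (ii). Define $f_{q+1}=f_q+g$ by applying Lemma \ref{lem:KSstep} to $f_q$, with $N+q$ in place of $N$ and $\delta=2^{-q-1}/N$. The limit $f$ belongs to $X$ and satisfies the bounds in (iii). For fixed $\eps>0$ the kernel $K_\eps$ is bounded, so $\QK(f_q*\rho_\eps)\to\QK(f*\rho_\eps)$ in distributions. Summing the estimates of the lemma, we find for $q\ge1$
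\[
\|\QK(f*\rho_\eps)\|_{H^{-5}}\le\|\QK(f_q*\rho_\eps)\|_{H^{-5}}+C_\rho2^{-q}.
\]
Let $\eps\to0$ and then $q\to\infty$. This proves (iii).

For the corollary, O'Neil's inequality \cite{ON} gives $\cE(f)\les\|f\|_{L^{6/5,2}}^2$, so (ii) fails for $r\le2$. Now consider
\[
\Phi_1=\chi(8v)|v|^{-5/2}\big|\log|v|\big|^{-1/2},\qquad\Phi_2=\chi(8v)\varrho^{-2}|\log\varrho|^{-3/2},\quad\varrho=(v_1^2+v_2^2)^{1/2}.
\]
The first lies in $L^{6/5,r}$ for all $r>2$ and in $W^{s,1}$ for all $s<1/2$. The second is bounded by an integrable function of $(v_1,v_2)$, so it satisfies the Morrey condition. For both, $\iint_{|v-v_*|<2^{-k}}\Phi(v)\Phi(v_*)\gtrsim2^{-k}/k$ when $k$ is large. Hence $\cE(\Phi)\gtrsim\sum1/k=\infty$. \qed

\section{Renormalized solutions of the Landau equation}\label{sec:L}

Fix a reference state $\bar f$, and put $\alpha=5/2$ if $\bar f=\FL$. By Lemmas \ref{lem:FL} and \ref{lem:cauchy}, $\sigma[\bar f]$ is positive and $\jv^{-5}|D^2\bar f|\les\sigma[\bar f]$.

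Let $\cX_0$ be the set of functions $f>\bar f/2$ such that $\inf\sigma[f]/\sigma[\bar f]>0$ and $f-\bar f$ is smooth, balanced and compactly supported in $\{t>0,\ v\ne0\}$. Let $\cX$ be its completion for the distance given by $\|u\|=\|e^{|v|}u\|_{C(Y;L^2)}$. Every $f\in\cX_0$ satisfies
\begin{equation}\label{eq:margin}
\jv^{-5}|D^2f|\le C_f\,\sigma[f].
\end{equation}
Near $v=0$ it also satisfies
\begin{equation}\label{eq:origin}
|v|^{-2}|A[f]|+|v|^{-1}|\nabla a[f]|+|A[f]||\nabla\log f|^2+\sigma[f]/f\le C_f|v|^{-\alpha}.
\end{equation}

\subsection{Concentrating the source}
For a positive definite matrix $A$, let $p_s(A,\xi)$ be the heat kernel of $A:D^2_\xi$ on $\R^3/\Z^3$. For small $\ell>0$, let $\mu$ be the probability measure on $[\ell^6,1]$ consisting of the density $\ell^{1/2}ds/s$ and an atom at $\ell^6$. Define
\[
P=\int p_s\,d\mu(s),\qquad W=\int\!\!\int_s^\infty(p_{s'}-1)\,ds'\,d\mu(s),\qquad d(\xi)=\ell^3+\operatorname{dist}(\xi,\Z^3).
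\]

\begin{lemma}[\textbf{The corrector}]\label{lem:W}
We have $A:D_\xi^2W=1-P$. Uniformly in $\ell$, and for $A$ in a compact set of positive definite matrices,
\[
|\nabla_\xi^j\nabla_A^mW|\les_{j,m}d^{-1-j},\qquad W\ge cd^{-1}-C,\qquad P\gtrsim\ell^{1/2}d^{-3}.
\]
\end{lemma}

\begin{proof}
The identity follows from $\partial_sp_s=A:D_\xi^2p_s$. For $\ell^6\le s\le1$, writing $p_s$ as a sum of Gaussians gives
\[
|\nabla_\xi^j\nabla_A^mp_s|\les s^{-(3+j)/2}e^{-cd^2/s},\qquad p_s\gtrsim s^{-3/2}e^{-Cd^2/s}.
\]
For $s\ge1$, the Fourier series shows that $p_s-1$ and its derivatives decay exponentially. Integration in $s$ gives the upper bounds. The lower bounds come from the times between $d^2$ and $\frac{11}{10}d^2$, using for $W$ that the atom has mass at least $1/2$.
\end{proof}

\begin{lemma}[\textbf{Perturbation}]\label{lem:pert}
For $f\in\cX_0$ and $R,\delta>0$ there is $f'\in\cX_0$ with $\|f'-f\|<\delta$ and $\int_{Y\times B_R}\sigma[f']/(1+f')<\delta$.
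\end{lemma}

\begin{proof}
Write $\sigma=\sigma[f]$ and $A=A[f]$. Both are smooth for $v\ne0$. By \eqref{eq:origin} we can choose $\eta\in(0,1)$ and a smooth cutoff $0\le\psi\le1$, compactly supported in $\{t>0,\ v\ne0\}$, such that $h=(1-\eta)\psi^3\sigma$ satisfies
\[
\int_{Y\times B_R}\frac{\sigma-h}{1+f}<\frac\delta8 .
\]
From here on, constants may depend on everything except $\ell$. We evaluate $W$ and $P$ at $(A(y,v),v/\ell)$, and $d$ at $v/\ell$. Set
\[
w=\ell^2hW,\qquad u=w-\mathbb Mw,\qquad f'=f+u .
\]

\step{Step 1: The source stays positive.}
Let $H=\mathbf 1_{\supp\psi}+\psi^3d^{-3}$. Lemma \ref{lem:W} and the inequality $\psi d^{-1}+\psi^2d^{-2}\les H$ give
\[
|w|+w^2+|\cT w|+|A:D^2w-h(1-P)|\les\ell H,\qquad|D^2w|\les H .
\]
The function $d^{-1}$ is bounded in $L^2_{\rm loc}$ uniformly in $\ell$. Thus $\|u\|\les\ell^2$, and $\mathbb Mw$, $\cT\mathbb Mw$ and $D^2\mathbb Mw$ are $O(\ell^2)$. Since $u$ is balanced and supported in a fixed ball, $|A[u]|\les\ell^2\jv^{-5}$. We insert these bounds in
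\[
\sigma[f']=\sigma+\cT u-A:D^2u-A[u]:D^2(f+u)-2fu-u^2 .
\]
Using \eqref{eq:margin}, and the positive lower bound for $\sigma$ on compact subsets of $\{v\neq0\}$, we obtain
\begin{equation}\label{eq:newsource}
\sigma[f']=\sigma-h+hP+O(\ell)(\sigma+\psi^3d^{-3})=\big(1+O(\ell^{1/2})\big)(\sigma-h+hP).
\end{equation}
The second equality uses $\sigma-h\ge\eta\sigma$ and $P\gtrsim\ell^{1/2}d^{-3}$. Moreover $u\ge c\ell^2h/d-C\ell^2$, and the support of $u$ lies in a fixed compact subset of $\{t>0,\ v\ne0\}$. Hence $f'\in\cX_0$ for small $\ell$.

\step{Step 2: The renormalized source is small.}
The lower bound for $u$ gives $1+f'\ge(1+f)/2$ and $h/(1+f')\les\ell^{-2}d$. Write $P=P_0+P_1$, where $P_0$ comes from the atom of $\mu$. Since $p_s(A,\xi)\les p_{Cs}(\mathrm{Id},\xi)$, we have
\[
\int_{\supp\psi}d\,P_0\les\ell^3,\qquad\int_{\supp\psi}P_1\les\ell^{1/2}|\log\ell| .
\]
So $\int hP/(1+f')\to0$ as $\ell\to0$, and \eqref{eq:newsource} finishes the proof.
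\end{proof}

\subsection{Proof of Proposition \ref{prop:L}}
For a test function $\phi$ and a renormalization $\beta$, put
\[
\mathcal G_{\beta,\phi}(f)=-\int\beta(f)\big(\cT\phi+A[f]:D^2\phi+2\nabla a[f]\cdot\nabla\phi\big)+\int\phi f\big(\beta(f)-f\beta'(f)\big).
\]
For $f\in\cX_0$, the chain rule and the identities $\nabla\cdot A=\nabla a$ and $-\Delta a=f$ give
\begin{equation}\label{eq:tested}
\int\phi\,\beta'(f)\sigma[f]-\int\phi\,\beta''(f)A[f]\nabla f\cdot\nabla f=\mathcal G_{\beta,\phi}(f).
\end{equation}
This holds even if $\supp\phi$ meets $\{v=0\}$. Indeed, by \eqref{eq:origin} all integrands are integrable, and the derivatives of a cutoff at $|v|\sim\eps$ contribute $O(\eps^{3-\alpha}|\log\eps|)$. Equation \eqref{eq:renL} is \eqref{eq:tested} without its first term.

Suppose that $f_n\to f$ in $\cX$. Then $f_n$, $A[f_n]$ and $\nabla a[f_n]$ converge in $L^p_{\rm loc}$ for some $p>1$, while $\beta(f_n)$ and $f_n\beta'(f_n)$ converge in $L^q_{\rm loc}$ for all $q<\infty$. So $\mathcal G_{\beta,\phi}$ is continuous on $\cX$. In addition, $A[f_n]-A[f]\to0$ uniformly, and $A[f]\ge\frac12A[\bar f]$ is locally uniformly positive definite. Therefore
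\begin{equation}\label{eq:forms}
A[f_n]=(1+o(1))A[f]\quad\text{as quadratic forms, locally uniformly.}
\end{equation}

For $\phi\ge0$ define
\[
\mathcal I_\phi(f)=\int\phi\,A[f]\nabla\log(1+f)\cdot\nabla\log(1+f),\qquad\mathcal D_\phi=\mathcal G_{\log(1+\cdot),\phi}-\mathcal I_\phi .
\]
On $\cX_0$, \eqref{eq:tested} says that $\mathcal D_\phi(f)=\int\phi\,\sigma[f]/(1+f)\ge0$. By \eqref{eq:forms} and weak compactness in $L^2$, every $f\in\cX$ has $\nabla\log(1+f)\in L^2_{\rm loc}$, and $\mathcal I_\phi$ is finite and lower semicontinuous on $\cX$. Hence $\mathcal D_\phi$ is nonnegative and upper semicontinuous. The sets $\{\mathcal D_\phi<1/m\}$ are thus open, and they are dense by Lemma \ref{lem:pert}. Choose test functions $\phi_k\ge0$ whose positivity sets exhaust the domain. By Baire's theorem, the set of $f\in\cX$ with $\mathcal D_{\phi_k}(f)=0$ for all $k$ is dense.

Take such an $f$ with $\|f-\bar f\|<\delta$, and let $\cX_0\ni f_n\to f$. Upper semicontinuity gives $\mathcal D_{\phi_k}(f_n)\to0$. This has two consequences. First, $\sigma[f_n]/(1+f_n)\to0$ in $L^1_{\rm loc}$. Second, $\mathcal I_{\phi_k}(f_n)\to\mathcal I_{\phi_k}(f)$, so by \eqref{eq:forms} the weak convergence of $A[f]^{1/2}\nabla\log(1+f_n)$ in $L^2_{\rm loc}$ is strong. The functions $(1+f_n)^2\beta''(f_n)$ are bounded and converge locally in measure. We may therefore pass to the limit in \eqref{eq:tested} for every $\beta$ and $\phi$, and we obtain \eqref{eq:renL}. The bounds on mass, energy and entropy follow from $\|f-\bar f\|<\infty$. \qed

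\section{Inductive set-up and iterative proposition for the Boltzmann equation}\label{sec:B}

\subsection{Inductive hypotheses and iterative proposition}
Fix a reference state $\bar f$. We say that $f$ is \emph{$\Lambda$-admissible} if:
\begin{enumerate}[(i)]
\item $f-\bar f$ is balanced, vanishes at $t=0$, is supported in $\{\Lambda^{-1}\le|v|\le\Lambda\}$, and has $C^1(Y\times\R^3)$ norm at most $\Lambda$;
\item $f\ge\Lambda^{-1}F$ and $\sigma[f]\ge\Lambda^{-1}\jv^\gamma F$.
\end{enumerate}
By Lemmas \ref{lem:FB} and \ref{lem:cauchy}, $\bar f$ is $\Lambda$-admissible for all large $\Lambda$. The \emph{excess} $e=e[f]$ is defined, for each $v\ne0$, by
\[
(\cT+\nu[f])e=\sigma[f],\qquad e|_{t=0}=0 .
\]
In the steady case $e=\sigma[f]/\nu[f]$. Equivalently,
\begin{equation}\label{eq:excess}
(\cT+\nu[f])(f-e)=Q^+(f,f).
\end{equation}
It follows that $0\le e\le f$. In this section and the next we use the norm $\|h\|=\int\jv^3\sup_y|h|\,dv$.

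\begin{proposition}[\textbf{Iterative proposition}]\label{prop:step}
There are $N=N(\gamma)\ge2$, an absolute constant $C$, and $\Lambda_*=\Lambda_*(\gamma,\bar f)$ such that the following holds. If $f$ is $\Lambda$-admissible and $\Lambda\ge\Lambda_*$, there is a $\Lambda^N$-admissible $f'$ with
\[
\|e[f']\|\le\Lambda^{-1},\qquad\|f'-f\|\le C\|e[f]\|+\Lambda^{-1},\qquad\sup_y\Big|\int(f'-f)\phi\,dv\Big|\le\Lambda^{-1}\|\phi\|_{C^1}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:B} from Proposition \ref{prop:step}}
Start from $f_0=\bar f$ with $\Lambda_0$ large, and iterate with $\Lambda_{q+1}=\Lambda_q^N$. For $q\ge1$,
\[
\|f_{q+1}-f_q\|+\|e[f_q]\|\les\Lambda_{q-1}^{-1},\qquad\|f_{q+1}-f_q\|_{L^\infty}\le2\Lambda_{q-1}^{N^2}.
\]
Fix $1<p<\min(1+N^{-2},3/\alpha)$. By interpolation, the majorant
\[
f^\sharp=\sup_y\bar f+\sum_q\sup_y|f_{q+1}-f_q|
\]
belongs to $L^p\cap L^1(\jv^3dv)$. The limit $f=\lim f_q$ therefore has the stated continuity and bounded entropy. The properties of $f-\bar f$ hold once $\sum\Lambda_q^{-1}\le\delta$. It remains to check the equation.

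Clearly $\nu[f^\sharp]\in L^1_{\rm loc}$. We claim that $Q^+(f^\sharp,f^\sharp)<\infty$ almost everywhere, by an argument used for bilinear fractional integrals in \cite{KeS,GK}. The part with $|u-u'|\ge1$ is integrable. For dyadic $s\le1$, let $Q_s$ be the part with $s/2\le|u-u'|<s$. Its integral over a cube $I$ of side $s$ is at most $Cs^\gamma(\int_{3I}f^\sharp)^2$. By Cauchy--Schwarz on each cube, $\int_{\R^3}Q_s^{1/2}\les s^{(3+\gamma)/2}\|f^\sharp\|_{L^1}$. This is summable in $s$, which proves the claim.

By dominated convergence, for almost every $v$ the functions $f_q$, $\nu[f_q]$ and $Q^+(f_q,f_q)$ converge to $f$, $\nu[f]$ and $Q^+(f,f)$ uniformly in $y$. Also $e[f_q]\to0$ uniformly in $y$. For such $v$, \eqref{eq:excess} gives $\cT f=Q^+(f,f)-f\nu[f]$ along characteristics, with a continuous right side. The chain rule yields $\cT\beta(f)=\beta'(f)\QB(f)$. Taking $\beta=\log(1+\cdot)$ shows that
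\[
\int_Y\frac{Q^+(f,f)}{1+f}\,dy\le\log(1+f^\sharp)+\nu[f^\sharp]\in L^1_{\rm loc}(\R^3).
\]
So we may integrate in $v$, and $f$ is a renormalized solution. \qed

\section{Proof of Proposition \ref{prop:step}}\label{sec:step}

Write $\nu,\sigma,e$ for $\nu[f],\sigma[f],e[f]$. The notation $X\lap X'$ means $X\le\Lambda^CX'$ for all large $\Lambda$. The exponent $C$ depends only on $\gamma$, and not on the numbers $n$ and $N_1$ chosen below.

\subsection{Parameters}
Choose $L=\Lambda^{N_0}\ge8\Lambda$ so that
\begin{equation}\label{eq:tails}
\|\bar f\,\mathbf 1_{\{|v|\notin[8/L,L/8]\}}\|\le\Lambda^{-2}.
\end{equation}
Let $0\le\psi(v)\le1$ be smooth, equal to one for $4/L\le|v|\le L/4$, and supported in $\{2/L\le|v|\le L/2\}$, with $|\nabla\psi|\lap1$.

On $Y\times\{1/L\le|v|\le L\}$ we have
\begin{equation}\label{eq:C1}
1\lap f,\nu,\sigma\lap1,\qquad\|\nu\|_{C^1}+\|Q^+(f,f)\|_{C^1}+\|e\|_{C^1}\lap1 .
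\end{equation}
The lower bounds follow from admissibility. For the upper bounds, write $f=f_1+f_2$ with $f_1=\chi(8Lv)f$. Then $|f_2|+|\nabla_{y,v}f_2|\lap G$, while $f_1$ and $\nabla_yf_1$ are $O(F)$. This gives the bound for $\nu$. On our set $Q^+(f_1,f_1)=0$. The term $Q^+(f_2,f_2)$ is handled by translation invariance and \eqref{eq:gain}. In $Q^+(f_1,f_2)=\int f_1(u)Q^+(\delta_u,f_2)\,du$ we differentiate the plane integral in \eqref{eq:carleman}, using $|u-v|\ge1/(2L)$. The bound for $e$ follows by solving \eqref{eq:excess}, by division in the steady case and by Duhamel's formula in the Cauchy case.

Let $K=\Lambda^{N_1}$, and define
\[
\eta=K^{-1/2},\quad\tau=K^{-\frac1{3+\gamma}},\quad\theta=\frac{\tau^4}K,\quad\ell=K^{-n},\quad r=\Big(\frac{\ell^3}K\Big)^{1/|\gamma|},\quad R=\Big(\frac\ell r\Big)^{1/2},\quad b=\frac{\ell^3}{\theta^2r}.
\]
Fix $n=n(\gamma)$ so large that
\begin{equation}\label{eq:param}
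\ell\le\theta,\qquad R\ge\theta^{-2},\qquad b\le\theta\,(\theta\ell)^{\frac{1-\gamma}2}.
\end{equation}
This is possible because $3/|\gamma|>1$ and $5-|\gamma|-6/|\gamma|>0$ for $2<|\gamma|<3$. The number $N_1$ is chosen last, so that $K^{-1/4}$ absorbs all the factors $\Lambda^C$ below.

\subsection{The increment}
We remove $\bar w=(1-\eta)\psi e$ from $f$ and put it back in concentrated form. Let $U$ be the multiple of $\chi(\cdot/R)(M+K^{-2}G)$ with unit mass. Then $U\les G$ and $\nu[U]\simeq\jv^\gamma$. The part removed by the cutoff is $O(R^{-8})$, and $\nu$ of that part is $O(R^{-7})$. So Lemma \ref{lem:FB}(ii) and \eqref{eq:gain} give
\begin{equation}\label{eq:U}
\QB(U)\les K^{-2}U+R^{-7},\qquad|\QB(U)|\les K^{-2}G+R^{-7}.
\end{equation}
Let $I_j$ be the cubes of the grid $\ell\Z^3$ which meet $\supp\psi$. Their number is $\lap\ell^{-3}$. For points $v_j\in I_j$ define
\[
\mu_j(y)=\ell^{-3}\int_{I_j}\bar w\,dv,\qquad w_j=\mu_jR^6\,U\Big(\frac{v-v_j}r\Big),\qquad s_j=\Big\langle\frac{v-v_j}r\Big\rangle .
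\]
We have $\mu_j\lap1$, and $w_j$ has mass $\ell^3\mu_j$ because $R^6r^3=\ell^3$. Both $w_j$ and $\QB(w_j)$ are supported in $Z_j=B_{4Rr}(v_j)$, and $4Rr=4\ell/R\le\theta\ell/4$.

\begin{lemma}[\textbf{A single cluster}]\label{lem:cluster}
We have
\begin{enumerate}[(i)]
\item $KR^{-6}w_j\les\nu[w_j]\lap K^{-1}(1+w_j)$;
\item $\QB(w_j)\lap K^{-1}(1+w_j)$ and $|\QB(w_j)|\lap1+R^6s_j^{-8}$;
\item $w_j\lap(\cT+\nu)w_j\lap R^6s_j^{-8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell^3r^\gamma=K$, scaling gives $\nu[w_j]\simeq\mu_jKs_j^\gamma$. This implies the lower bound in (i), and the upper bound where $s_j\ge K$. Where $s_j\le K$, we use $w_j\gtrsim\mu_jR^6K^{-10}\ge\mu_jK^2$, which holds because $R\ge K^2$. Scaling also gives $\QB(w_j)=\mu_j^2KR^6\QB(U)(\frac{v-v_j}r)$, so (ii) follows from \eqref{eq:U}. Finally, for $v\in Z_j$,
\[
(\cT+\nu(v))\mu_j=\frac{1-\eta}{\ell^3}\int_{I_j}\psi(u)\Big[\sigma(u)+(v-u)\cdot\nabla_xe(u)+\big(\nu(v)-\nu(u)\big)e(u)\Big]du .
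\]
As $|v-u|\le3\ell$, \eqref{eq:C1} shows that the bracket lies between $\sigma(u)/2$ and $2\sigma(u)$. Since $e\lap\sigma\lap1$, this gives (iii).
\end{proof}

By \eqref{eq:carleman}, the gain term sees a density through its integrals over planar discs. We choose the centers so that these integrals barely change.

\begin{lemma}[\textbf{Choice of the centers}]\label{lem:random}
One can choose the $v_j$, and discard a fraction at most $\theta$ of the indices, so that the remaining centers are $\theta\ell$-separated and the sum $w$ of the remaining $w_j$ satisfies
\begin{equation}\label{eq:disc}
\Big|\int_{\mathsf D}(w-\bar w)\Big|\lap\theta\min(s,1)^2+b
\end{equation}
for every $y$ and every planar disc $\mathsf D$ of radius $s$ with center in $\overline B_{2L}$.
\end{lemma}

\begin{proof}
Both functions are supported in $B_L$, so we may assume $s\le3L$. Choose the $v_j$ independently and uniformly in $I_j$. Discard $j$ if another point lies within $\theta\ell$ of $v_j$. Conditionally on $v_j$, this has probability $O(\theta^3)$. By Markov's inequality, the discarded fraction exceeds $\theta$ with probability $O(\theta^2)$. Since $|\nabla\bar w|\lap1$ and $\ell\le\theta$, we also have $|\mathbb Ew-\bar w|\lap\theta$ pointwise.

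Fix $y$ and $\mathsf D$. The integral of $U$ over any plane is $O(1)$. Hence each index contributes to $\int_{\mathsf D}w$ a random variable with values in $[0,b']$, where $b'\lap\ell^3/r$. This variable depends only on the points in $I_j$ and the adjacent cubes. We can therefore split the indices into $27$ classes of independent variables. For the sum $S$ over one class, Bernstein's inequality gives
\[
\mathbb P(|S-\mathbb ES|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{2b'(\mathbb ES+\lambda)}\Big).
\]
For $\lambda=\theta\,\mathbb ES+\theta^{-2}b'$ the right side is at most $2e^{-1/(4\theta)}\le2e^{-K/4}$. As $\mathbb ES\lap s^2$, \eqref{eq:disc} holds for this $y$ and $\mathsf D$ outside an event of probability $54e^{-K/4}$.

The left side of \eqref{eq:disc} is Lipschitz in $y$ and in the center, normal and radius of $\mathsf D$, with a constant bounded by a power of $K$. It thus suffices to have \eqref{eq:disc} on a net whose cardinality is a power of $K$. A union bound concludes the proof.
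\end{proof}

Comparing masses cube by cube, and using the bound on the discarded fraction, we get
\begin{equation}\label{eq:weak}
\Big|\int(w-\bar w)\phi\,dv\Big|+\Big|\int\nabla_y(w-\bar w)\phi\,dv\Big|\lap\theta\|\phi\|_{C^1(B_L)}.
\end{equation}
In particular $\zeta=\mathbb M(w-\bar w)$ satisfies $\|\zeta\|_{C^1}\lap\theta$. Set
\[
D=w-\bar w-\zeta,\qquad f'=f+D .
\]
Then \eqref{eq:disc} and \eqref{eq:weak} hold for $D$ as well. The function $D$ is balanced, vanishes at $t=0$, is supported in $\{1/L\le|v|\le L\}$, and has $C^1$ norm bounded by a power of $K$. Since $e\le f$, we have $f'\ge\eta f-|\zeta|\ge\eta f/2$. Also $\|w\|\les\|\bar w\|\le\|e\|$. This proves the last two estimates of Proposition \ref{prop:step}. It remains to bound $\sigma[f']$ from below and $e[f']$ from above.

\subsection{The new source}
We have
\begin{equation}\label{eq:sigma'}
\sigma[f']=\big(1-(1-\eta)\psi\big)\sigma+(\cT+\nu)(w-\zeta)-\mathcal R,\qquad\mathcal R=Q^+(f+f',D)-f'\nu[D].
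\end{equation}
Given $v$, let $v_i$ be a remaining center nearest to $v$. Then $w(v)=w_i(v)$, and all other $Z_j$ are at distance at least $\theta\ell/4$ from $v$.

\begin{lemma}[\textbf{Only the nearest cluster matters}]\label{lem:R}
For $v\ne0$,
\[
|\mathcal R-\QB(w_i)|\lap K^{-1}(\jv^\gamma F+w).
\]
Moreover $|\nu[D]-\nu[w_i]|\lap K^{-1}$ for $|v|\le2L$.
\end{lemma}

\begin{proof}
We treat large velocities first, and then the loss and the gain for $|v|\le2L$.

\step{Step 1: Large velocities.}
If $|v|>2L$, then $Q^+(D,D)$, $D$ and $\QB(w_i)$ vanish at $v$. Thus
\[
\mathcal R(v)=\int D(u)\big[2Q^+(\delta_u,f)(v)-f(v)|v-u|^\gamma\big]du .
\]
For $|u|\le L$, the points $v+q$ of the plane in \eqref{eq:carleman} satisfy $|v+q|\ge|v|/2$, and hence $|v+q|\gtrsim|v|+|q|$. There $f=\bar f$ and $|f|+|\nabla f|\les G$. As $u$ varies, the plane rotates about $v$ at a rate $O(1/|v|)$. It follows that the bracket has $C^1(B_L)$ norm $O(|v|^{\gamma-8})$ as a function of $u$. Now apply \eqref{eq:weak}.

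\step{Step 2: The loss term.}
From now on $|v|\le2L$, so that $1+F\lap\jv^\gamma F$. For any $h$, the integral $\int_{|p|<s}h(v+p)|p|^{-1}dp$ is twice the average of $\int_{\mathsf D}h$ over the discs of radius $s$ centered at $v$. By \eqref{eq:disc}, both kinds of integral are $\lap\theta$ in absolute value for $h=D$, and $\lap s^2+b$ for $h=w$. By \eqref{eq:param}, summing over dyadic $s$,
\begin{equation}\label{eq:dyadic}
\sum_{\theta\ell/4\le s\le2\tau}\Big[s^{\gamma+1}(s^2+b)+s^{\gamma-1}(s^2+b)^2\Big]\les\tau^{3+\gamma}+\theta\les K^{-1}.
\end{equation}

The weight $|p|^{\gamma+1}\mathbf 1_{|p|\ge\tau}$ is a signed superposition of indicators of balls, of total mass $2\tau^{\gamma+1}$. So the part of $\nu[D](v)$ coming from outside $B_\tau(v)$ is $\lap\theta\tau^{\gamma+1}\le K^{-1}$ in absolute value. The corresponding part of $\nu[w_i](v)$ is $\lap\ell^3\tau^\gamma\le K^{-1}$. Inside $B_\tau(v)$, the function $\bar w+\zeta$ contributes $\lap\tau^{3+\gamma}=K^{-1}$, and $w-w_i$ contributes $\lap K^{-1}$ by \eqref{eq:dyadic}. This proves the second claim.

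We have $|f'-w|\lap F$, and $F\lap1$ on $\supp w$. Together with Lemma \ref{lem:cluster}(i), this gives
\[
|f'\nu[D]-w_i\nu[w_i]|\lap K^{-1}(F+w).
\]

\step{Step 3: The gain term.}
Split $Q^+=Q^+_{\rm far}+Q^+_{\rm near}$ according to whether $|p|^2+|q|^2\ge\tau^2$ in \eqref{eq:carleman}. Both parts are symmetric. In $Q^+_{\rm far}(f+f',D)$, the inner integral is a signed superposition of disc integrals of $D$, of total mass at most $2\tau^{\gamma-1}$. Hence
\[
|Q^+_{\rm far}(f+f',D)(v)|\lap\theta\tau^{\gamma-1}\int\frac{(F+w)(v+p)}{|p|}dp\lap K^{-1}F(v).
\]

The near part equals $Q^+_{\rm near}(f',f')-Q^+_{\rm near}(f,f)$ and involves only values in $B_\tau(v)$. If $|v|\le1/(2L)$, it vanishes, and so does $Q^+(w_i,w_i)(v)$. Otherwise $f$ and $|f'-w|$ are $\lap1$ on $B_\tau(v)$, and we expand $f'=(f'-w)+w$.
\begin{itemize}
\item The terms without $w$ are $\lap\tau^{3+\gamma}$ by \eqref{eq:gain}.
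\item The terms linear in $w$ are $\lap\nu[w\mathbf 1_{B_\tau(v)}]\lap K^{-1}(1+w)$, by Step 2 and Lemma \ref{lem:cluster}(i).
\item Velocities in different clusters are at least $\theta\ell/2$ apart. By \eqref{eq:carleman}, pairs at distance between $s/2$ and $s$ contribute $\lap s^{\gamma-1}(s^2+b)^2$. By \eqref{eq:dyadic} the total is $\lap K^{-1}$.
\item The terms $Q^+_{\rm near}(w_j,w_j)=Q^+(w_j,w_j)$ vanish at $v$ unless $j=i$.
\end{itemize}
Combining these bounds with Step 2 proves the lemma.
\end{proof}

By \eqref{eq:sigma'}, Lemma \ref{lem:R} and Lemma \ref{lem:cluster}(ii)--(iii),
\[
\sigma[f']\ge\eta\sigma+\Lambda^{-C}w-\Lambda^CK^{-1}(\jv^\gamma F+w)\ge\frac\eta{2\Lambda}\jv^\gamma F .
\]
Thus $f'$ is $\Lambda^N$-admissible for some $N=N(\gamma)$.

\subsection{The new excess}
Let $e'=e[f']$ and $\hat e(v)=\sup_ye'(y,v)$. On $\{\psi<1\}$ we have $e'\le f'\le\bar f+w$. The clusters meeting this set come from cubes contained in the region of \eqref{eq:tails}. So this set contributes $O(\Lambda^{-2})$ to $\|e'\|$.

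Now fix $v$ with $\psi(v)=1$. At a point $y$ where $e'(\cdot,v)$ attains a positive maximum we have $\cT e'\ge0$, and therefore $\nu[f']e'\le\sigma[f']$. By Lemma \ref{lem:R}, $\nu[f']\ge\nu/2+\nu[w_i]$.

If $v\notin Z_i$, then \eqref{eq:sigma'} and Lemma \ref{lem:R} give $\sigma[f']\lap\eta$. Hence $\hat e(v)\lap\eta$.

If $v\in Z_i$, we use Lemma \ref{lem:cluster} as well and get $\sigma[f']\lap1+R^6s_i^{-8}$. Since $e'\le f'\le2f+w_i$, at the maximum point either $e'\le4f$ or $w_i\ge e'/2$. In the second case Lemma \ref{lem:cluster}(i) gives $KR^{-6}(e')^2\les\sigma[f']$. In both cases
\[
\hat e\lap1+K^{-1/2}\big(R^3+R^6s_i^{-4}\big),\qquad\text{so that}\qquad\int_{Z_i\cap\{\psi=1\}}\hat e\lap\ell^3\big(R^{-3}+K^{-1/2}\big).
\]
There are $\lap\ell^{-3}$ clusters. Altogether
\[
\|e'\|\le C\Lambda^{-2}+\Lambda^CK^{-1/2}\le\Lambda^{-1},
\]
which completes the proof. \qed

\section{Rigidity}

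\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $a=a[f]$ and $m=\|f\|_{L^1}$. The hypothesis implies $a\in H^1_{\rm loc}$. For a smooth density with potential $a$, direct differentiation gives
\[
\QK=(\Delta a)^2-a\Delta^2a=2\partial_{ij}(\partial_ia\,\partial_ja)-\tfrac12\Delta^2(a^2).
\]
Take $\rho\in C_c^\infty$. Then $a*\rho_\eps\to a$ in $H^1_{\rm loc}$, so mollifier confluence yields
\begin{equation}\label{eq:potential}
4\int D^2\varphi\,\nabla a\cdot\nabla a=\int a^2\Delta^2\varphi\qquad\text{for all }\varphi\in C_c^\infty .
\end{equation}
Fix $x\in\R^3$ and $s>0$, and choose $\varphi=\chi\big(\frac{\cdot-x}s\big)\,(|\cdot-x|*\rho_\eps)$. On $B_s(x)$ this function is convex and $\Delta^2\varphi=-8\pi\rho_\eps(\cdot-x)$. Since $a$ is lower semicontinuous, letting $\eps\to0$ in \eqref{eq:potential} gives
\[
a(x)^2\les\frac1s\int_{B_{2s}(x)}|\nabla a|^2+\frac1{s^3}\int_{B_{2s}(x)}a^2 .
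\]
In particular $a$ is locally bounded. Minkowski's inequality gives $\int_{B_{3s}(x)}a^2\les sm^2$. Caccioppoli's inequality for $-\Delta a=f$ then gives $\int_{B_{2s}(x)}|\nabla a|^2\les m\sup_{B_{3s}(x)}a+m^2/s$. By Young's inequality,
\[
a(x)\le\frac14\sup_{B_{3s}(x)}a+\frac{Cm}s\qquad\text{for all }x\text{ and }s .
\]
Iterate this with radii $s,s/2,s/4,\dots$. All points involved lie in $B_{6s}(x)$, where $a$ is bounded. We obtain $a(x)\le2Cm/s$. Letting $s\to\infty$ gives $a=0$, and so $f=0$.
\end{proof}

\begin{remark}[\textbf{The exponent $6/5$ for radial supersolutions}]\label{rem:radial}
Let $F\ge0$ be radial, integrable, smooth away from the origin and rapidly decaying with its derivatives. Suppose that $\QL(F)<0$ for $v\ne0$. Then $F\notin L^{6/5}$. Indeed, $r^2J$ decreases to zero by \eqref{eq:radial}, so $J>0$. Differentiation shows that
\[
\int_r^\infty s^3J\,ds=m_2n-r^3\mathsf AF .
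\]
Hence $\liminf_{r\to0}m_2n>0$. If $F$ were in $L^{6/5}$, H\"older's inequality would give $m_2=o(r^{1/2})$ and $n=O(r^{-1/2})$, a contradiction.
\end{remark}

\end{document}
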